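\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}
\title{Locally distinguishable bases via intersection theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every three-dimensional subspace of $\C^m\otimes\C^n$ has an orthonormal basis whose members can be told apart with certainty by a measurement on the first factor followed by a measurement on the second. For $m=3$ this was conjectured by King and Matysiak. In that case the solutions are the zeros of a section of a vector bundle on a product of two manifolds of frames, and we show that its top Stiefel--Whitney class is non-zero. The general case is reduced to a version of this computation in families. For $d$-dimensional subspaces, the corresponding statement holds for all $n$ if and only if $d\leq 3$ or $m\leq 2$.
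\end{abstract}

\maketitle

\section{Introduction}
\noindent Two parties who share a quantum state, and who may only use local operations and classical communication (LOCC), are in general unable to distinguish orthogonal states. It is natural to ask whether a given subspace $S\subseteq\C^m\otimes\C^n$ has at least one orthonormal basis which they can distinguish. If $S$ is the image of the isometric dilation of a quantum channel, and if messages go in one direction only, this is the question of Gregoratti and Werner \cite{gw} whether a measurement of the environment can remove all noise from classical information that is encoded in a suitable basis.

By a theorem of Walgate, Short, Hardy and Vedral \cite{wshv}, every orthonormal basis works if $\dim S=2$. Hence every channel with input dimension at least two carries one bit when assisted by its environment, see \cite{hk}. Watrous \cite{wat} found a subspace of dimension eight in which no basis works, and smaller ones were given in \cite{dfxy}. Yu, Duan and Ying \cite{ydy} showed that a suitable basis always exists if $m=2$. The first case not covered by these positive results is $\dim S=3$. On the basis of numerical evidence, King and Matysiak \cite{km} conjectured that every three-dimensional subspace of $\C^3\otimes\C^n$ has an orthonormal basis which can be distinguished by measuring first on $\C^3$ and then on $\C^n$. To our knowledge this conjecture has remained open, as has the question whether a three-dimensional subspace without any locally distinguishable basis exists. In this paper we prove the conjecture and remove the restriction on $m$.

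Our starting point is a method of Franzen and Weist \cite{fw}. In order to show that certain special representations of a quiver exist, they describe the relevant conditions by a section of a tensor product of tautological bundles on a product of Grassmannians. They push its top Chern class forward along one factor and look for a non-zero coefficient. We use this strategy, though none of their results. Let $B$ be the manifold of orthogonal decompositions of $\C^3$ into three lines, two of which are unordered. It carries a real vector bundle $E$ of rank six whose fibre $E_b$ consists of the Hermitian matrices with zero diagonal with respect to $b$. A three-dimensional subspace $S$ gives rise to linear maps $q_b:\Herm(\C^m)\to E_b$, and we have to find a point $b$ and vectors $a_x\in\C^m$ with
$$
	\sum_x a_xa_x^*=1\quad\text{and}\quad q_b(a_xa_x^*)=0\text{ for all }x.
$$
If $m=3$, we may look for an orthonormal basis $(a_x)$, and the solutions are the zeros of a section of a bundle of rank twelve on $B\times B$. The push-forward of its top Stiefel--Whitney class is $w_6(E)$, which is non-zero.

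For larger $m$, we do not work with the space of all measurements. Instead, we show that a counterexample would produce a continuous family of counterexamples on subspaces of $\C^m$ of dimension two or three, parametrized by $B$. The three-dimensional members are handled by the same push-forward, and the remaining task is to glue across the locus where the dimension drops. Our main result is the following; the terminology is fixed in Definition \ref{d:oneway}.

\begin{thm}\label{main}
\begin{enumerate}
\item Every three-dimensional subspace of $\C^m\otimes\C^n$ has a one-way distinguishable orthonormal basis. The measurement on $\C^m$ can be chosen with at most $m^2$ outcomes.
\item If $m=3$, the measurement on $\C^m$ can be chosen to be the measurement in an orthonormal basis.
\item Fix $d,m\geq 1$. Every $d$-dimensional subspace of $\C^m\otimes\C^n$, for every $n$, has a one-way distinguishable orthonormal basis if and only if $d\leq 3$ or $m\leq 2$.
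\item Every quantum channel with input space $\C^3$ has a family of Kraus operators $K_x$ such that the operators $K_x^*K_x$ commute. Every channel with input dimension at least three transmits one of three messages without error in a single use, provided that the receiver is told the outcome of a suitable measurement of the environment.
\end{enumerate}
\end{thm}

The second assertion is the conjecture of King and Matysiak and is proved in Corollary \ref{c:km}. The first one follows from Theorem \ref{t:frames}, whose proof combines Propositions \ref{p:rank3}, \ref{p:reduction} and \ref{p:glueing}. It is translated into the fourth in Corollary \ref{c:channel}. The third assertion additionally needs the known cases $d\leq 2$ and $m\leq 2$ and the dimension count of Proposition \ref{p:four}.

In \cite{km}, a three-dimensional subspace of $\C^3\otimes\C^5$ is put forward as a counterexample to the analogous statement in which the five-dimensional factor is measured first. By the first assertion, it cannot be one if general measurements are admitted. We make no claim about measurements in an orthonormal basis of $\C^m$ for $m\geq 4$. Our results also show that a subspace without any LOCC-distinguishable basis has dimension at least four, but we do not decide whether four is attained when both parties may send messages.

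The cases $d\neq 3$ are treated in subsection \ref{special}, and subsection \ref{exs} contains some examples.

\section{Preliminaries}
\subsection{One-way measurements}
\noindent For a finite-dimensional Hermitian vector space $V$, we denote by $\Herm(V)$ the real vector space of self-adjoint operators and by $\Herm_0(V)$ the subspace of traceless ones. We use the inner product $\tr(XY)$ and write $|X|$ for its norm, while $\|X\|$ is the operator norm. The orthogonal projection onto a subspace $U$ is denoted by $P_U$, and $\Herm(U)$ is embedded into $\Herm(V)$ by extension by zero. A \emph{state} is a positive semidefinite operator of trace one. A \emph{measurement} is a finite family of positive semidefinite operators whose sum is the identity.

\begin{defi}\label{d:oneway}
Orthonormal vectors $\psi_1,\ldots,\psi_d\in\C^m\otimes\C^n$ are called one-way distinguishable if there are a measurement $(M_x)_x$ on $\C^m$ and, for every $x$, a measurement $(N_{x,i})_{i=1}^d$ on $\C^n$ such that $\sum_x\psi_i^*(M_x\otimes N_{x,i})\psi_i=1$ for all $i$.
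\end{defi}

Let $J:\C^d\to\C^m\otimes\C^n$ be an isometry with image $S$. We associate with it the linear map
\begin{equation}\label{e:T}
	T:\Herm(\C^m)\to\Herm(\C^d),\quad T(X)=J^*(X\otimes 1)J,
\end{equation}
which satisfies $T(1)=1$. The following reformulation is well known, see \cite{gw,wshv}.

\begin{lem}\label{l:reform}
Let $f_1,\ldots,f_d$ be an orthonormal basis of $\C^d$. The vectors $Jf_i$ are one-way distinguishable if and only if there are finitely many $a_x\in\C^m$ such that $\sum_xa_xa_x^*=1$ and such that every $T(a_xa_x^*)$ is diagonal in the basis $(f_i)$.
\end{lem}
\begin{proof}
Splitting each $M_x$ into operators of rank one does not affect the condition of Definition \ref{d:oneway}. So we may assume that $M_x=a_xa_x^*$. After the outcome $x$, the second party holds one of the vectors $(a_x^*\otimes 1)Jf_i$, up to normalization. These can be distinguished with certainty if and only if they are pairwise orthogonal. Their Gram matrix is the matrix of $T(a_xa_x^*)$.
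\end{proof}

\begin{defi}
Let $q:\Herm(V)\to E$ be a linear map to a real vector space. A vector $a\in V$ is called $q$-isotropic if $q(aa^*)=0$, and a basis is called $q$-isotropic if all its members are. An operator $\rho$ is called $q$-resolvable if it is a finite sum $\sum_xa_xa_x^*$ with $q$-isotropic vectors $a_x$.
\end{defi}

\subsection{A reminder on Stiefel--Whitney classes}
\noindent All spaces are compact Hausdorff spaces of the homotopy type of a CW complex, and cohomology has coefficients in $\mathbb{F}_2$. Complex vector bundles carry Hermitian metrics. For such a bundle $V$, we write $c_i(V)=w_{2i}(V)$ for the reduction of the $i$-th Chern class. Besides the Whitney formula, we need the following standard facts, see \cite{hus,ms}.
\begin{enumerate}
\item[(a)] If a real vector bundle $E$ of rank $r$ has a section without zeros, then $w_r(E)=0$.
\item[(b)] If $\sigma$ is a real line bundle with $w_1(\sigma)=u$, then the top class of $\Hom(\sigma,E)$ is $\sum_{i=0}^rw_i(E)u^{r-i}$.
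\item[(c)] The cohomology of the real projective bundle of $E$ is free over the cohomology of the base, with basis $1,u,\ldots,u^{r-1}$. Here $u$ is the first class of the tautological line bundle, and $\sum_{i=0}^rw_i(E)u^{r-i}=0$. The same holds for complex projective bundles and the classes $c_i$.
\item[(d)] The cohomology ring of a real (resp.\ complex) Grassmannian is generated by the classes $w_i$ (resp.\ $c_i$) of its tautological bundle.
\end{enumerate}

\begin{lem}\label{l:su2}
If $U$ is a complex vector bundle of rank two, then the total class of $\Herm_0(U)$ is $1+c_1(U)$. In particular, $w_3(\Herm_0(U))=0$.
\end{lem}
\begin{proof}
By (c), we may assume that $U$ is an orthogonal sum $L_1\oplus L_2$ of line bundles. Then $\Herm_0(U)\cong\R\oplus\Hom_\C(L_1,L_2)$, whose total class is $1+c_1(L_1)+c_1(L_2)$.
\end{proof}

\section{Subspaces of dimension three}
\subsection{The manifold of frames}\label{frames}
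\noindent For a three-dimensional Hermitian space $V$, we define
$$
	F(V)=\{(L,\sigma)\mid L\subset V\text{ a complex line},\ \sigma\subset\Herm_0(L^\perp)\text{ a real line}\}.
$$
A non-zero element of $\sigma$ has two orthogonal eigenlines in $L^\perp$. Thus a point of $F(V)$ is a decomposition of $V$ into three orthogonal lines, the last two of which are unordered. The self-adjoint operators which are diagonal for this decomposition form the space $\R 1\oplus\R P_L\oplus\sigma$. Being an $\R\mathrm{P}^2$-bundle over $\C\mathrm{P}^2$, the space $F(V)$ is a closed manifold of dimension six.

If $V$ is a complex vector bundle of rank three on a space $M$, the same construction gives a fibre bundle $\pi:F(V)\to M$. We regard $L$ and $\sigma$ as line bundles on $F(V)$ and set $h=c_1(L)$ and $u=w_1(\sigma)$. By (c), the classes $u^ih^j$ with $0\leq i,j\leq 2$ form a basis of $H^*(F(V))$ over $H^*(M)$. We define the push-forward
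$$
	\pi_*:H^*(F(V))\to H^{*-6}(M)
$$
by taking the coefficient of $u^2h^2$. It is $H^*(M)$-linear.

\begin{lem}\label{l:push}
We have $\pi_*(u^6)=1$ and $\pi_*(u^i)=0$ for $i<6$.
\end{lem}
\begin{proof}
The second claim holds for degree reasons. The class $\pi_*(u^6)$ has degree zero, so it can be computed when $M$ is a point. Then $c_1(L^\perp)=h$, and Lemma \ref{l:su2} and (c) yield $u^3=hu$. Hence $u^6=h^2u^2$.
\end{proof}

From now on, let $B=F(\C^3)$. For $b\in B$, let $E_b\subset\Herm(\C^3)$ be the orthogonal complement of the space of operators which are diagonal for $b$. These spaces form a smooth vector bundle $E$ of rank six.

\begin{lem}\label{l:w6}
We have $w_6(E)\neq 0$.
\end{lem}
\begin{proof}
The bundle $E\oplus\R^2\oplus\sigma$ is trivial. So $w(E)=(1+u)^{-1}$ and $w_6(E)=u^6$, which is non-zero by Lemma \ref{l:push}.
\end{proof}

Let $T:\Herm(\C^m)\to\Herm(\C^3)$ be any linear map with $T(1)=1$; positivity will not be needed. Composing it with the orthogonal projections onto the spaces $E_b$, we obtain a smooth family of linear maps
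\begin{equation}\label{e:q}
	q_b:\Herm(\C^m)\to E_b\quad\text{with}\quad q_b(1)=0.
\end{equation}
By construction, $q_b(X)=0$ if and only if $T(X)$ is diagonal for $b$.

\begin{thm}\label{t:frames}
There exists $b\in B$ such that the identity of $\C^m$ is $q_b$-resolvable.
\end{thm}

The proof occupies the next three subsections.

\subsection{Pushing forward the top class}
\noindent We begin with $m=3$. For later use, the three-dimensional space is allowed to vary in a vector bundle, and the base is arbitrary.

\begin{pro}\label{p:rank3}
Let $V$ be a complex vector bundle of rank three and $E'$ a real vector bundle of rank six on a space $M$. Let $q:\Herm(V)\to E'$ be a bundle map with $q(1)=0$. If no fibre of $V$ has a $q$-isotropic orthonormal basis, then $w_6(E')=0$.
\end{pro}
\begin{proof}
On $F(V)$, we consider the bundle $\pi^*E'\oplus\Hom(\sigma,\pi^*E')$ of rank twelve and its section
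$$
	(L,\sigma)\mapsto\big(q(P_L),\,q|_\sigma\big).
$$
Since $q(1)=0$, it vanishes at $(L,\sigma)$ if and only if $q$ vanishes on the projections onto all three lines of the corresponding decomposition. By assumption, this never happens. Thus (a) and (b) give
$$
	\pi^*w_6(E')\cdot\sum_{i=0}^6\pi^*w_i(E')\,u^{6-i}=0.
$$
By Lemma \ref{l:push}, the push-forward of the left-hand side is $w_6(E')$.
\end{proof}

\begin{kor}\label{c:km}
If $m=3$, there exists $b\in B$ such that $\C^3$ has a $q_b$-isotropic orthonormal basis. In particular, Theorem \ref{main}(2) holds.
\end{kor}
\begin{proof}
Apply Proposition \ref{p:rank3} to $M=B$, the trivial bundle $V$ and the family (\ref{e:q}). Then use Lemmas \ref{l:w6} and \ref{l:reform}.
\end{proof}

Stiefel--Whitney classes have been used before to find orthonormal frames with prescribed properties, see for instance \cite{bk}. Note that it is essential to divide by the interchange of two lines, see Example \ref{ex:flags}.

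\subsection{Reduction to rank three}
\noindent We now show that a counterexample to Theorem \ref{t:frames} can be replaced by a family of counterexamples of small rank. The dimension count in the proof is a version with parameters of the usual rank bounds in semidefinite programming, cf.\ \cite{aho,pat}.

\begin{pro}\label{p:reduction}
Let $m\geq 3$ and assume that the identity is not $q_b$-resolvable for any $b\in B$. Then there are a continuous family of linear maps $q'_b:\Herm(\C^m)\to E_b$ and a continuous family of states $\rho_b$ on $\C^m$ such that, for every $b\in B$,
\begin{enumerate}
\item $\rho_b$ has rank at most three;
\item $q'_b(\rho_b)=0$;
\item $\rho_b$ is not $q'_b$-resolvable.
\end{enumerate}
\end{pro}
\begin{proof}
\emph{Step 1: a separating family.} Fix $b$. The convex hull of the operators $aa^*$, where $a$ runs through the $q_b$-isotropic unit vectors, is compact and does not contain $\frac1m1$. Separating these two sets and subtracting a multiple of the identity, we find $H\in\Herm(\C^m)$ with $\tr H<0$ and with $a^*Ha>0$ for all $q_b$-isotropic unit vectors $a$. If there is no such vector, we take $H=-1$. As the unit sphere is compact, the same $H$ works in a neighbourhood of $b$. Both conditions are convex in $H$, so a partition of unity gives a smooth family $(H_b)_{b\in B}$ such that
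\begin{equation}\label{e:sep}
	\tr H_b<0\quad\text{and}\quad a^*H_ba>0\text{ for all $q_b$-isotropic unit vectors }a.
\end{equation}

\emph{Step 2: general position.} By compactness, (\ref{e:sep}) survives small changes of $T$ and of the family $H_b$. Such changes are harmless, because the conclusion does not refer to $T$. As $m\geq 3$, we may therefore assume that $T$ is surjective, still with $T(1)=1$. Then every $q_b$ is surjective. Its adjoint $q_b^*$ is injective and takes values in $\Herm_0(\C^m)$, since $q_b(1)=0$.

Let $\mathcal N\subset\Herm(\C^m)$ be the closed set of operators whose kernel has dimension at least four. It is a finite union of smooth manifolds of dimension at most $m^2-16$, and it is empty if $m=3$. The triples $(b,y,\mu)$ with $b\in B$, $y\in E_b$ and $\mu\in\R$ form a manifold of dimension $13$. Since $13<16$, the set of all operators
$$
	N-H_b-q_b^*(y)+\mu 1\quad\text{with }N\in\mathcal N
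$$
has measure zero in $\Herm(\C^m)$. Adding to all $H_b$ one small operator which is not in this set, we achieve that
$$
	\mathcal Z=\{H_b+q_b^*(y)-\mu 1\mid b\in B,\ y\in E_b,\ \mu\in\R\}
$$
is disjoint from $\mathcal N$. The map $(y,\mu)\mapsto q_b^*(y)-\mu 1$ is injective for every $b$, and $B$ is compact. Hence $\mathcal Z$ is closed.

Let $\kappa=\max_b\|H_b\|$. We choose $\varepsilon>0$ with the following three properties. First, $\tr H_b\leq-\varepsilon$ for all $b$. Second, $a^*H_ba>0$ for all $b$ and all unit vectors $a$ with $|q_b(aa^*)|\leq\varepsilon$. Third, $\|Z-N\|>\varepsilon$ for all $N\in\mathcal N$ and all $Z\in\mathcal Z$ with $\|Z\|\leq m\kappa+4$. This is possible by compactness.

\emph{Step 3: minimizing.} Fix $0<\eta\leq\min\{1,\varepsilon/2,\varepsilon^2/\kappa\}$. Let $\rho_b$ be the minimizer of
$$
	f_b(\rho)=\tr(H_b\rho)+\eta^{-1}|q_b(\rho)|^2+\eta|\rho|^2
$$
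on the compact convex set of all states. It is unique because $f_b$ is strictly convex, and therefore it depends continuously on $b$. We have $f_b(\rho_b)\leq f_b(\frac1m1)=(\tr H_b+\eta)/m<0$. This implies
\begin{equation}\label{e:small}
	\tr(H_b\rho_b)<0\quad\text{and}\quad|q_b(\rho_b)|\leq\sqrt{\kappa\eta}\leq\varepsilon.
\end{equation}

The gradient of $f_b$ at $\rho_b$ is
$$
	G=H_b+2\eta^{-1}q_b^*q_b(\rho_b)+2\eta\rho_b.
$$
Minimality gives $\tr(G\rho_b)\leq\tr(G\rho)$ for all states $\rho$. Hence $\mu=\tr(G\rho_b)$ is the least eigenvalue of $G$, and the image of $\rho_b$ lies in the kernel of $G-\mu1$. Moreover, we have $\mu\geq\tr(H_b\rho_b)\geq-\kappa$. As $G-\mu1$ is positive semidefinite and $q_b^*$ has traceless values, we obtain
$$
	\|G-\mu1\|\leq\tr(G-\mu1)=\tr H_b+2\eta-m\mu\leq m\kappa+2.
$$
Thus $Z=G-\mu1-2\eta\rho_b$ is an element of $\mathcal Z$ of norm at most $m\kappa+4$, and its distance from $G-\mu1$ is at most $2\eta\leq\varepsilon$. It follows that $G-\mu1\notin\mathcal N$, which proves (1).

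Finally, we set $q'_b(X)=q_b(X)-\tr(X)q_b(\rho_b)$, so that (2) holds. If $a$ is a $q'_b$-isotropic unit vector, then $|q_b(aa^*)|\leq\varepsilon$ by (\ref{e:small}), whence $a^*H_ba>0$. Every $q'_b$-resolvable state $\rho$ therefore satisfies $\tr(H_b\rho)>0$, and (3) follows from (\ref{e:small}).
\end{proof}

\subsection{Glueing}
\noindent If all $\rho_b$ had rank three, we could apply Proposition \ref{p:rank3} to the bundle formed by their images. In general, this bundle is defined on an open subset only, and it need not extend to $B$. We will get around this by modifying the base.

We first describe a model for the part of $B$ where the rank is close to two. For a large integer $N$, let
$$
	Y=\Gr_2(\C^N)\times\Gr_3(\R^N)\quad\text{and}\quad\hat Y=Y\times\C\mathrm{P}^{N-1}.
$$
We denote the tautological bundles of the three factors by $\UU$, $\RR$ and $\LL$. Moreover, let $\EE=\Herm_0(\UU)\oplus\RR$ on $Y$ and on $\hat Y$, and let $\VV=\UU\oplus\LL$ on $\hat Y$.

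\begin{lem}\label{l:generate}
Every class in $H^5(\hat Y)$ is the sum of a class pulled back from $Y$ and a polynomial in the classes $w_i(\EE)$ and $c_i(\VV)$.
\end{lem}
\begin{proof}
We have $c_1(\LL)=c_1(\VV)+c_1(\UU)$ and, by Lemma \ref{l:su2}, $w(\RR)=w(\EE)(1+c_1(\UU))^{-1}$. So by (d) and the K\"unneth formula, $H^*(\hat Y)$ is generated by the $w_i(\EE)$ together with $c_1(\UU)$, $c_2(\UU)$ and $c_1(\VV)$. A monomial of degree five is the product of a monomial in the $w_i(\EE)$ and a monomial $\gamma$ in the other three classes, where $\gamma$ has degree at most four. The claim is clear if $\gamma$ does not involve $c_1(\VV)$ or if it is a power of $c_1(\VV)$. The only other possibility is $\gamma=c_1(\UU)c_1(\VV)$. In this case, we use the Whitney formula in the form
$$
	c_1(\UU)c_1(\VV)=c_2(\VV)+c_2(\UU)+c_1(\UU)^2.\qedhere
$$
\end{proof}

\begin{pro}\label{p:glueing}
If there are continuous families $q'_b$ and $\rho_b$ with the three properties of Proposition \ref{p:reduction}, then $w_6(E)=0$.
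\end{pro}
\begin{proof}
Let $\lambda_1\geq\lambda_2\geq\lambda_3\geq0$ be the three largest eigenvalues of $\rho_b$, regarded as continuous functions on $B$, and let $r=r_b=\rho_b^{1/2}$. A state of rank one in the kernel of $q'_b$ is resolvable. Hence $\lambda_2>0$ everywhere.

\emph{Step 1: near rank two.} On the open set $\{\lambda_2>\lambda_3\}$, the eigenvectors for $\lambda_1$ and $\lambda_2$ span a bundle $U$ of rank two. We consider the bundle map
$$
	j:\Herm_0(U)\to E,\quad j(D)=q'_b(rDr).
$$
It is injective at every point with $\lambda_3=0$. Indeed, assume that $j(D)=0$ for some $D\neq0$, and let $e_1,e_2$ be an orthonormal basis of $U_b$ consisting of eigenvectors of $D$. The map $A\mapsto q'_b(rAr)$ kills both $D$ and $P_U$, since $rP_Ur=\rho_b$. So $re_1$ and $re_2$ are $q'_b$-isotropic, and they resolve $\rho_b$, a contradiction.

By compactness, there are $\delta,\gamma>0$ such that, on $\{\lambda_3\leq2\delta\}$, we have $\lambda_2>\lambda_3$ and $|j(D)|\geq\gamma|D|$ for all $D$. This remains true when $\delta$ is decreased.

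\emph{Step 2: the overlap.} On $\{\lambda_3>0\}$, the images of the $\rho_b$ form a bundle $V$ of rank three. We define
$$
	q^{(1)}:\Herm(V)\to E,\quad q^{(1)}(A)=q'_b(rAr).
$$
Then $q^{(1)}(1)=0$. No fibre has a $q^{(1)}$-isotropic orthonormal basis $(e_i)$, because the vectors $re_i$ would resolve $\rho_b$.

On $\{0<\lambda_3\leq2\delta\}$, we have $V=U\oplus L$, where $L$ is the eigenline for $\lambda_3$. For $A\in\Herm(V)$, let $A^\circ\in\Herm_0(U)$ be the traceless part of the compression of $A$ to $U$. We set $q^{(0)}(A)=j(A^\circ)$, so that $q^{(0)}(1)=0$. The operator
$$
	A'=A-A^\circ-\tfrac12\tr(P_UA)\,1_V
$$
has compression zero to $U$, which gives $|rA'r|\leq\sqrt{\lambda_3}\,|A'|$. Furthermore, we have $q^{(1)}(A)-q^{(0)}(A)=q'_b(rA'r)$. After decreasing $\delta$, we may thus assume that
$$
	|q^{(1)}(ee^*)-q^{(0)}(ee^*)|\leq\gamma/3\quad\text{for all unit vectors }e\in V_b.
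$$
On the other hand, every orthonormal basis of $V_b$ has a member $e$ with $|P_Ue|^2\geq2/3$. For this member, $|(ee^*)^\circ|=|P_Ue|^2/\sqrt2$ and hence $|q^{(0)}(ee^*)|\geq\sqrt2\gamma/3$. Consequently, no convex combination of $q^{(0)}$ and $q^{(1)}$ has an isotropic orthonormal basis.

Choose a smooth function $\varphi$ on $B$ with $|\varphi-\lambda_3|<\delta/4$ and a regular value $c\in(\delta/4,3\delta/4)$ of $\varphi$. Let $X=\{\varphi\geq c\}$ and $X'=\{\varphi\leq c\}$. These are compact manifolds with common boundary $\Sigma$, possibly empty. We have $\lambda_3>0$ on $X$ and $\lambda_3<\delta$ on $X'$. Let $s:B\to[0,1]$ be continuous with $s=0$ on $\{\lambda_3\leq\delta\}$ and $s=1$ on $\{\lambda_3\geq2\delta\}$. Then
$$
	\tilde q=(1-s)q^{(0)}+sq^{(1)}:\Herm(V)\to E
$$
is defined on all of $X$. It satisfies $\tilde q(1)=0$, it has no isotropic orthonormal basis in any fibre, and it agrees with $q^{(0)}$ on $\Sigma$.

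\emph{Step 3: changing the base.} On $X'$, the map $j$ identifies $E$ with $\Herm_0(U)\oplus R$ for a real bundle $R$ of rank three. For large $N$, there is a map $g:X'\to Y$ with isomorphisms $U\cong g^*\UU$ and $R\cong g^*\RR$. Together with a classifying map for $L|_\Sigma$, it gives a map $\hat g:\Sigma\to\hat Y$ which lifts $g|_\Sigma$. We choose the isomorphisms of complex bundles to be unitary. Attaching $X$ along its boundary, we form the spaces
$$
	M=Y\cup_{g|_\Sigma}X\quad\text{and}\quad\hat M=\hat Y\cup_{\hat g}X.
$$
The projection $\hat Y\to Y$ induces a map $p:\hat M\to M$, and $g$ induces a map $B\to M$. Since $\Sigma$ has a collar in $X$, vector bundles can be glued along it. The bundles $E|_X$ and $\EE$ give a bundle $E_M$ on $M$ whose pull-back to $B$ is $E$. It therefore suffices to show that $w_6(E_M)=0$.

On $\hat M$, the bundles $V|_X$ and $\VV$ give a complex bundle $\hat V$ of rank three. The map $\tilde q$ on $X$ and the map $A\mapsto(A^\circ,0)$ from $\Herm(\VV)$ to $\EE$ on $\hat Y$ are compatible along $\Sigma$. They define a bundle map $\Herm(\hat V)\to p^*E_M$ which kills the identity. It has no isotropic orthonormal basis over $X$ by Step 2. It has none over $\hat Y$ either, because a vector $e$ with $(ee^*)^\circ=0$ lies in $\LL$. Proposition \ref{p:rank3} now yields $p^*w_6(E_M)=0$.

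\emph{Step 4: descending to $M$.} By excision, both $H^*(M,Y)$ and $H^*(\hat M,\hat Y)$ are identified with $H^*(X,\Sigma)$. Let $\partial:H^5(\Sigma)\to H^6(X,\Sigma)$ be the connecting map. We get a commutative diagram with exact rows
$$
\begin{CD}
H^5(Y) @>{\partial g^*}>> H^6(X,\Sigma) @>>> H^6(M) @>>> H^6(Y)\\
@VVV @| @VV{p^*}V @VVV\\
H^5(\hat Y) @>{\partial\hat g^*}>> H^6(X,\Sigma) @>>> H^6(\hat M) @>>> H^6(\hat Y).
\end{CD}
$$
By Lemma \ref{l:su2}, we have $w_6(\EE)=w_3(\Herm_0(\UU))\,w_3(\RR)=0$ on $Y$. So $w_6(E_M)$ is the image of some $\omega\in H^6(X,\Sigma)$. As $p^*w_6(E_M)=0$, there is $\alpha\in H^5(\hat Y)$ with $\omega=\partial\hat g^*\alpha$.

Write $\alpha=\alpha_1+\alpha_2$ according to Lemma \ref{l:generate}, where $\alpha_1$ comes from $Y$. The class $\hat g^*\alpha_2$ is a polynomial in the characteristic classes of $E|_\Sigma$ and $V|_\Sigma$. Both bundles are defined on $X$, so this class extends to $X$ and is killed by $\partial$. Hence $\omega$ lies in the image of $H^5(Y)$, and the exactness of the upper row gives $w_6(E_M)=0$.
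\end{proof}

\begin{proof}[Proof of Theorem \ref{t:frames}]
For $m\leq2$, see Lemma \ref{l:m2} below. If the assertion failed for some $m\geq3$, then Propositions \ref{p:reduction} and \ref{p:glueing} would give $w_6(E)=0$. This contradicts Lemma \ref{l:w6}.
\end{proof}

Applying the theorem to the map (\ref{e:T}) and using Lemma \ref{l:reform}, we obtain Theorem \ref{main}(1). The bound $m^2$ follows from Carath\'eodory's theorem, because the states on $\C^m$ lie in an affine space of dimension $m^2-1$.

\begin{kor}\label{c:channel}
Theorem \ref{main}(4) holds.
\end{kor}
\begin{proof}
A channel from $\C^3$ to $\C^n$ is obtained from an isometry $J:\C^3\to\C^m\otimes\C^n$ by taking the partial trace over the environment $\C^m$. Choose $b$ and $q_b$-isotropic vectors $a_x$ with $\sum_xa_xa_x^*=1$. The operators $K_x=(a_x^*\otimes1)J$ are Kraus operators for the channel, and all $K_x^*K_x=T(a_xa_x^*)$ are diagonal for $b$. If the sender uses the three lines of $b$, then the receiver identifies the message once $x$ is known. For a larger input space, we restrict the channel to any three-dimensional subspace.
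\end{proof}

\section{Special cases and examples}
\subsection{Special cases}\label{special}
\noindent It remains to prove Theorem \ref{main}(3) for $d\neq3$. The case $d=1$ is trivial. For $d=2$, any two orthonormal vectors are one-way distinguishable by \cite{wshv}. The next lemma is the observation of \cite{ydy}.

\begin{lem}\label{l:m2}
Let $m\leq2$ and let $T:\Herm(\C^m)\to\Herm(\C^d)$ be linear with $T(1)=1$. Then the operators $T(a_xa_x^*)$ are simultaneously diagonalizable for every orthonormal basis $(a_x)$ of $\C^m$.
\end{lem}
\begin{proof}
There are at most two of them, and their sum is the identity.
\end{proof}

In all other cases, a dimension count produces counterexamples.

\begin{pro}\label{p:four}
Let $d\geq4$ and $m\geq3$. Then $\C^m\otimes\C^{d+8}$ has a $d$-dimensional subspace without a one-way distinguishable orthonormal basis.
\end{pro}
\begin{proof}
First let $d=4$ and $m=3$. Assume that $\sum_xa_xa_x^*=1$ on $\C^3$. Three of the $a_x$ are linearly independent, say $a_1,a_2,a_3$, so the $a_xa_x^*$ span a space of dimension at least three. If the dimension is exactly three, then $1=\sum_{x=1}^3t_xa_xa_x^*$ with real $t_x$. These are positive by the law of inertia, and the vectors $\sqrt{t_x}\,a_x$ form an orthonormal basis. Thus the span of the traceless parts of the $a_xa_x^*$ either is the plane of traceless operators which are diagonal in some orthonormal basis, or it contains a three-dimensional subspace of $\Herm_0(\C^3)$. Such planes depend on $6$ parameters and such subspaces on $15$.

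Now consider linear maps $T_0:\Herm_0(\C^3)\to\Herm_0(\C^4)$. The orthogonal decompositions of $\C^4$ into lines depend on $12$ parameters. The requirement that $T_0$ map a given $k$-dimensional subspace to operators which are diagonal for a given decomposition imposes $12k$ independent linear conditions. Since $6+12<24$ and $15+12<36$, for almost every $T_0$ there is no family $(a_x)$ as above for which the images of the traceless parts are simultaneously diagonalizable. Fix such a $T_0$ and set
\begin{equation}\label{e:Teps}
	T(X)=\tfrac13\tr(X)\,1+\varepsilon\,T_0\big(X-\tfrac13\tr(X)\,1\big).
\end{equation}
For $\varepsilon=0$, the Choi matrix of $T$ is positive definite, so the same is true for small $\varepsilon>0$. By \cite{choi}, the map $T$ is then of the form (\ref{e:T}) with $n=12$. The claim follows from Lemma \ref{l:reform}.

For $d>4$, we add the subspace $e_1\otimes\C^{d-4}$ inside $\C^3\otimes(\C^{12}\oplus\C^{d-4})$, where $e_1$ is the first standard basis vector. This replaces $T(X)$ by the block matrix $T(X)\oplus X_{11}1$. If such block matrices commute, then so do their first blocks. For $m>3$, we embed $\C^3$ into $\C^m$ and note that every measurement on $\C^m$ compresses to one on $\C^3$.
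\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Examples}\label{exs}
\noindent The first two examples explain the shape of the proof, and the third makes Proposition \ref{p:four} explicit for $d=5$.

\begin{exam}\label{ex:flags}
Let $m=3$ and replace both factors of $B\times B$ by the manifold of complete flags in $\C^3$. Then $\sigma$ becomes trivial, and the bundle in the proof of Proposition \ref{p:rank3} becomes the sum of two copies of a complex bundle of rank three which is pulled back from the first factor. Its top Chern class is the square of a class of degree six on a six-dimensional manifold, so it vanishes. The information which we use is therefore invisible to the Chern classes on the product of the flag manifolds.
\end{exam}

\begin{exam}
The point $b$ in Theorem \ref{t:frames} cannot be prescribed, however large $m$ is. Let $m\geq3$, let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices on $U=\C^2\subset\C^m$, and let $\tau_4=1-\frac m2P_U$. All four are traceless. So, given $b$, we can choose $T$ such that four of the six coordinates of $q_b(X)$ are small non-zero multiples of the numbers $\tr(\tau_iX)$, and such that $T$ is of the form (\ref{e:T}). If $a$ is $q_b$-isotropic, the first three equations give $P_Ua=0$, and then the fourth gives $a=0$. In particular, one cannot reduce to small $m$ by splitting off isotropic vectors one at a time.
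\end{exam}

\begin{exam}
Let $d=5$ and $m=3$. Write $\C^5=\C f\oplus\C^4$ with a unit vector $f$ orthogonal to $\C^4$, and choose an $\R$-linear isomorphism $z:\Herm_0(\C^3)\to\C^4$. Define $T$ by (\ref{e:Teps}) with
$$
	T_0(X)=f\,z(X)^*+z(X)\,f^*.
$$
The compression of $[T_0(X),T_0(X')]$ to $\C^4$ is $z(X)z(X')^*-z(X')z(X)^*$. It vanishes only if $X$ and $X'$ are linearly dependent over $\R$. The traceless parts of the members of a rank one measurement on $\C^3$ span at least a plane, so their images never commute. For small $\varepsilon>0$, we obtain a five-dimensional subspace of $\C^3\otimes\C^{15}$ without a one-way distinguishable orthonormal basis.
\end{exam}

\end{document}
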